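\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{The Entropy Power Inequality and Mrs.\ Gerber's Lemma\\ Beyond Groups of Order $2^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\allowdisplaybreaks

\begin{abstract}
For a finite group $G$, let $f_G(x,y)$ be the least entropy of the sum of two independent $G$-valued random variables with entropies $x$ and $y$. Jog and Anantharam computed $f_G$ for groups of order $2^n$, and conjectured that $f_G$ is convex in each variable for every finite abelian group. We show that their entropy power inequality holds in every finite solvable group, on every square $[\log d,\log 2d]^2$ such that no divisor of $|G|$ lies strictly between $d$ and $2d$. For an abelian group of any order, this determines $f_G$ on the square whenever $d$ and $2d$ are consecutive divisors of $|G|$, and these are exactly the squares on which their formula is correct. We also disprove the conjecture. Convexity fails for $\Z_3$, for every nontrivial $3$-group, and for every finite group whose order is not a prime power.
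\end{abstract}

\section{Introduction}

Shannon's Entropy Power Inequality (EPI) \cite{shannon,stam} says that the least differential entropy of a sum of independent real random variables with differential entropies $x$ and $y$ is $\frac12\log(e^{2x}+e^{2y})$. The same question can be asked in a finite group $G$. Following Jog and Anantharam \cite{JA}, define
\[
f_G(x,y)=\min_{H(X)=x,\ H(Y)=y}H(XY),\qquad 0\le x,y\le\log|G|,
\]
where $X$ and $Y$ are independent. We write $X+Y$ when $G$ is abelian, and all logarithms are natural. We always have $f_G\ge\max(x,y)$. Equality holds if some subgroup $L$ satisfies $x\le\log|L|\le y$: take $X$ supported on $L$ and $Y$ invariant under $L$. The problem is therefore to understand the squares between consecutive subgroup orders.

For $G=\Z_2$ the answer is $f(x,y):=h(h^{-1}(x)\star h^{-1}(y))$. Here $h$ is the binary entropy on $[0,\frac12]$ and $\epsilon\star\delta=\epsilon+\delta-2\epsilon\delta$. Mrs.\ Gerber's Lemma (MGL) of Wyner and Ziv \cite{WZ} states that $f$ is convex in each variable. Jog and Anantharam proved that if $|G|=2^n$, then
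\begin{equation}\label{formula}
f_G(x,y)=\log d+f(x-\log d,\;y-\log d)\qquad\text{for }\log d\le x,y\le\log 2d,
\end{equation}
for $d=1,2,\dots,2^{n-1}$. They deduced that $f_G$ is convex in each variable for these groups. Supported by simulations on $\Z_3$ and $\Z_5$, they conjectured this \emph{generalized MGL} for all finite abelian groups \cite[Conjecture 1]{JA}.

For other groups, the known bounds are of a different kind. Tao \cite{tao} found the optimal gain $\frac12\log2$ over the average entropy for identically distributed summands of large entropy in torsion-free groups. Gavalakis, Goh and Kontoyiannis \cite{GGK} and Wang \cite{wang} extended this to $\Z_p$ and to different distributions, with errors that vanish when the entropies are far from both $0$ and $\log p$. Bounds without sharp constants were given by Haghighatshoar, Abbe and Telatar \cite{HAT} for $\Z$, by Guruswami and Velingker \cite{GV} for $\Z_p$, and by Gavalakis, Kontoyiannis, Sriramu and Wagner \cite{GKSW} for $\Z_p$ and connected compact abelian groups. Madiman, Wang and Woo \cite{MWW} obtained rearrangement inequalities for entropy in $\Z_p$. To our knowledge, $f_G$ has not been determined on a nontrivial square for any group whose order is not a power of $2$.

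Our first result removes the hypothesis on the order of the group.

\begin{theorem}[EPI]\label{main}
Let $G$ be a finite solvable group. Let $d>0$ be a real number such that no divisor of $|G|$ lies in the open interval $(d,2d)$. If $X,Y$ are independent and $G$-valued, with entropies $x,y\in[\log d,\log 2d]$, then
\[
H(XY)\ge\log d+f(x-\log d,\;y-\log d).
\]
If $G$ has subgroups $L<K$ of orders $d$ and $2d$, the bound is attained for all such $x,y$.
\end{theorem}

\begin{corollary}\label{abelian}
Let $G$ be a finite abelian group and $1\le d\le|G|/2$. Then \eqref{formula} holds if and only if $d$ and $2d$ are consecutive divisors of $|G|$.
\end{corollary}

For $|G|=2^n$ this is the theorem of \cite{JA}. For every abelian group of even order it gives $f_G$ on the lowest square ($d=1$) and on the highest ($d=|G|/2$). For $|G|=2^nm$ with all prime factors of $m$ larger than $2^n$, it gives the lowest $n$ and the highest $n$ squares. As with the minimum size of a sumset \cite{EKP}, the answer on these squares depends only on $|G|$.

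Our second result disproves the conjecture.

\begin{theorem}[Failure of the generalized MGL]\label{fail}
Let $G$ be a nontrivial finite group whose order is a power of $3$ or is not a prime power. Then for some $y$ the function $x\mapsto f_G(x,y)$ is not convex.
\end{theorem}

Convexity was known to fail for some fixed nonbinary channels \cite{AK,wits}. That does not decide the conjecture, because $f_G$ minimizes over the noise as well. We leave two questions open: whether the generalized MGL holds for $p$-groups with $p\ge5$, and the value of $f_G$ on the remaining squares.

The paper is organized as follows. Section 2 collects preliminary inequalities, two of which are proved in the appendices. Section 3 proves Theorem \ref{main} for $\Z_p$ and all real $d$, which is the main step. Section 4 passes to solvable groups, using the chain rule argument of \cite{JA} with a convex lower bound in place of $f_G$. Section 5 proves Theorem \ref{fail}, and Section 6 gives extensions.

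\section{Preliminary Inequalities}

Write $\ell=\log2$, and let $p_X$ be the law of $X$. The divergence of $X$ from the uniform law is $\Delta(X)=\log|G|-H(X)$. Put
\[
\varphi(r)=\ell-h\Big(\frac{1-r}2\Big)=\sum_{k\ge1}\frac{r^{2k}}{2k(2k-1)},\qquad\text{so that}\quad\varphi'(r)=\artanh r.
\]
If $u=\ell-\varphi(r)$ and $v=\ell-\varphi(s)$, then $f(u,v)=\ell-\varphi(rs)$. For $0<r,s<1$ the partial derivatives are
\[
\lambda(r,s):=\frac{\partial f}{\partial u}=\frac{s\artanh(rs)}{\artanh r}=\sum_{k\ge1}w_k(r)s^{2k},\qquad
\mu(r,s):=\frac{\partial f}{\partial v}=\lambda(s,r),
\]
where the weights $w_k(r)=r^{2k-1}/((2k-1)\artanh r)$ sum to $1$. We use the following standard fact several times.
\begin{itemize}
\item[(M)] Under weights proportional to $c_kr^{2k}$, with $c_k>0$, the mean of an increasing (decreasing) sequence is increasing (decreasing) in $r$.
\end{itemize}
Thus $\lambda\in(0,1)$ decreases in $r$, which is MGL, and it increases in $s$. In particular $\lambda\ge\mu$ when $r\le s$. The function $F(a,b)=\ell-f(\ell-a,\ell-b)$ satisfies $F(\varphi(r),\varphi(s))=\varphi(rs)$. It is concave in each variable and vanishes on the axes.

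We need two facts from \cite{JA}. The first is their Lemmas 2.1 and 2.2. The second is their Theorem 5.1, applied to product distributions on $\Z_2\oplus\Z_2$.

\begin{lemma}[Jog and Anantharam]\label{JAlemma}
(i) Both partial derivatives of $f$ decrease along rays from the origin into $(0,\ell)^2$, and $f$ is concave along these rays.

(ii) Let $u_1,u_2,v_1,v_2\in[0,\ell]$, $u=u_1+u_2$ and $v=v_1+v_2$. Then $f(u_1,v_1)+f(u_2,v_2)$ is at least $f(u,v)$ if $u,v\le\ell$, and at least $\ell+f(u-\ell,v-\ell)$ if $u,v\ge\ell$.
\end{lemma}

For $t\in\mathbb R$ define
\[
T_t(x,y)=\begin{cases}t+f(x-t,y-t)&\text{if }t\le x,y\le t+\ell,\\ \max(x,y)&\text{otherwise.}\end{cases}
\]
The two expressions agree on the boundary of the square, so $T_t(x,y)$ is continuous in $(t,x,y)$. In each of $x$ and $y$ it is convex, nondecreasing and $1$-Lipschitz.

\begin{lemma}\label{ridge}
If $0<r\le s<1$ and $\lambda(r,s)+\mu(r,s)=1$, then $s>\frac34$ and $(1-s)\,\partial_s\lambda\ge0.7\mu$.
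\end{lemma}
\begin{proof}
See Appendix \ref{appA}.
\end{proof}

\begin{lemma}\label{minent}
Let $p$ be an odd prime and $1/0.82\le d\le p/2$. Let $X,Y$ be independent on $\Z_p$ with $\max p_Y\le1/d$. If $d>2$, assume also that $\max p_X\le\frac12$. Then
\[
2H(X+Y)\ge H(X)+\log 2d.
\]
\end{lemma}
\begin{proof}
See Appendix \ref{appB}.
\end{proof}

\begin{lemma}\label{char}
Let $|G|$ be odd and let $\chi$ be a nontrivial one-dimensional character of $G$. Then $|\E\chi(X)|^2\le c_1\Delta(X)$, where $c_1=3/(4\ell)$.
\end{lemma}
\begin{proof}
Let $U$ be uniform on $G$. Then $\chi(U)$ is uniform on the $m$th roots of unity for some $m\ge3$. For $\kappa>0$ the modified Bessel functions $I_n(\kappa)$ are positive and decrease in $|n|$. Hence, for $|\zeta|=1$,
\[
\E e^{\kappa\operatorname{Re}\zeta\chi(U)}\le\sum_{n\in\Z}I_{mn}(\kappa)\le\sum_{n\in\Z}I_{3n}(\kappa)=\frac{e^\kappa+2e^{-\kappa/2}}3\le e^{c_1\kappa^2/4}.
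\]
The last step is the Kearns--Saul inequality \cite{BK} for a Bernoulli$(\frac13)$ variable $B$, namely $\E e^{\theta(B-1/3)}\le e^{\theta^2/(12\ell)}$, at $\theta=3\kappa/2$. The Gibbs variational principle now gives $\kappa|\E\chi(X)|\le\Delta(X)+c_1\kappa^2/4$. Optimize over $\kappa$.
\end{proof}

\begin{lemma}\label{top}
Let $p$ be an odd prime, and let $X,Y$ be independent on $\Z_p$ with $\max p_X,\max p_Y\le2/p$. Put $a=\Delta(X)$ and $b=\Delta(Y)$. If $0<a\le b$ and $F(a,b)<a/2$, then $\Delta(X+Y)\le F(a,b)$.
\end{lemma}
\begin{proof}
Let $b_0=\varphi(0.73)=0.29736\ldots$. Then $F(b_0,b_0)=\varphi(0.5329)=0.14961\ldots>b_0/2$. By Lemma \ref{JAlemma}(i), $F(b,b)$ is convex in $b$. So $b\ge b_0$ would give $F(a,b)/a\ge F(b,b)/b\ge F(b_0,b_0)/b_0>\frac12$. Hence $b<b_0$, and concavity in each variable gives
\[
F(a,b)\ge ab\,F(b_0,b_0)/b_0^2\ge1.69\,ab.
\]

Let $1+U$, $1+V$ and $1+W$ be the densities of $X$, $Y$ and $X+Y$ with respect to the uniform law. In the rest of this proof, $\E$ and the norms refer to that law. Then $|U|,|V|\le1$ and $W=U*V$. Put $\Phi(w)=(1+w)\log(1+w)-w$, so that $a=\E\Phi(U)$. The ratio $\Phi(w)/w^2$ is decreasing. It equals $\frac12$ at $0$ and $c:=2\ell-1$ at $1$.

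In particular $\|U\|_2^2\le a/c$. The nontrivial characters come in conjugate pairs. Let $\alpha_i$ be the squared modulus of the Fourier coefficient of $U$ at the $i$th pair, and define $\beta_i$ likewise for $V$. Then $\sum\alpha_i\le a/(2c)$, and $\alpha_i\le c_1a$ by Lemma \ref{char}. Since $c_1\le1/(2c)\le2c_1$,
\[
\sum\alpha_i^2\le\Big(c_1^2+\Big(\frac1{2c}-c_1\Big)^2\Big)a^2\le1.216\,a^2.
\]
The same holds for $\beta$ and $b$. By Cauchy--Schwarz, $\|W\|_2^2=2\sum\alpha_i\beta_i\le2.432\,ab$.

Next, the positive and negative parts of $U$ satisfy $c\|U_+\|_2^2+\frac12\|U_-\|_2^2\le a$, and similarly for $V$. Therefore
\[
-W\le\|U_+\|_2\|V_-\|_2+\|U_-\|_2\|V_+\|_2\le\sqrt{2ab/c}<0.68.
\]
Since $\Phi(-0.68)/0.68^2<0.683$, we get $\Delta(X+Y)=\E\Phi(W)\le0.683\cdot2.432\,ab<1.69\,ab$.
\end{proof}

\section{An EPI for $\Z_p$-valued random variables}

\begin{theorem}\label{zp}
Let $p$ be a prime and $0\le t\le\log(p/2)$. For independent $X,Y$ on $\Z_p$,
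\[
H(X+Y)\ge T_t(H(X),H(Y)).
\]
\end{theorem}

\begin{proof}
For $p=2$ this is the definition of $f$, so let $p$ be odd. Suppose the theorem is false. Choose $(p_X,p_Y,t)$ to minimize $H(X+Y)-T_t(H(X),H(Y))$; the minimum exists and is negative. Put
\[
Z=X+Y,\quad x=H(X),\quad y=H(Y),\quad u=x-t,\quad v=y-t,\quad d=e^t.
\]
Since $H(Z)\ge\max(x,y)$, we have $0<u,v<\ell$. By symmetry assume $u\ge v$. Write $a=\ell-u=\varphi(r)$ and $b=\ell-v=\varphi(s)$, so that $r\le s$. Let $\lambda,\mu$ be evaluated at $(r,s)$. Our assumption reads
\begin{equation}\label{bad}
I:=H(Z)-x\;<\;\gamma:=f(u,v)-u=a-F(a,b).
\end{equation}

Translate $X$ and $Y$ so that $0$ is a most likely value of each, and let $p_X(0)=1-\epsilon$ and $p_Y(0)=1-\delta$. For small $\tau$ of either sign, $p_Y+\tau(\mathbf 1_{\{0\}}-p_Y)$ is a law with the same support as $p_Y$. Along this path, the derivative of $H(Y)$ at $\tau=0$ is $-y-\log(1-\delta)$, and that of $H(Z)$ is $D(p_X\|p_Z)-I$. Minimality gives
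\begin{equation}\label{EL}
I=D(p_X\|p_Z)+\mu\,\big(y+\log(1-\delta)\big).
\end{equation}
By convexity $\gamma=f(u,v)-f(u,0)\le\mu v$. So \eqref{bad} and \eqref{EL} give $\log(1-\delta)<v-y=-t$. The same argument applies with $X$ and $Y$ interchanged. Hence
\begin{equation}\label{cap}
\max p_X<1/d,\qquad\max p_Y<1/d.
\end{equation}

When $Y$ has a large atom, we can compare \eqref{EL} with its binary counterpart. Let $\delta_0=(1-s)/2$, so that $v=h(\delta_0)$.

\begin{claim}\label{atom}
If $\delta\le\frac12$, then
\[
I-\gamma\ge t\big(\lambda+\mu-1+(1-s)\,\partial_s\lambda\big)-\mu\log\frac{1-\delta_0}{1-\max(\delta,\delta_0)}.
\]
\end{claim}
\begin{proof}[Proof of Claim \ref{atom}]
Let $\sigma=1-2\delta$. Let $K(\rho,\delta)$ be the divergence of Bernoulli$(\frac{1-\rho}2)$ from Bernoulli$(\frac{1-\rho\sigma}2)$. Explicitly,
\[
K(\rho,\delta)=\varphi(\rho)-\varphi(\rho\sigma)-\rho(1-\sigma)\artanh(\rho\sigma)=\sum_{k\ge1}\frac{e_k(\sigma)\rho^{2k}}{2k(2k-1)},
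\]
where $e_k(\sigma)=1-\sigma^{2k}-2k\sigma^{2k-1}(1-\sigma)$. This is the probability of at least two successes in $2k$ trials with success probability $1-\sigma$, so it is nonnegative and increases in $k$. Since $v+\log(1-\delta_0)=(1-s)\artanh s$, we have
\begin{equation}\label{ELbin}
\gamma=K(r,\delta_0)+\mu\,\big(v+\log(1-\delta_0)\big).
\end{equation}
Define $\rho\in[0,r]$ by $\varphi(\rho)=\max(a-t,0)$. We prove three inequalities.

First,
\begin{equation}\label{k1}
D(p_X\|p_Z)\ge K(\rho,\delta).
\end{equation}
This is trivial if $\rho=0$. Otherwise $x=\ell-\varphi(\rho)<\ell$, so $\epsilon<\frac12$. Then $h(\epsilon)\le x$ gives $1-2\epsilon\ge\rho$. Also $p_Z(0)\le(1-\epsilon)(1-\delta)+\epsilon\delta$, that is, $\PP(Z\ne0)\ge\epsilon\star\delta\ge\epsilon$. Data processing gives $D(p_X\|p_Z)\ge K(1-2\epsilon,\delta)\ge K(\rho,\delta)$.

Second,
\begin{equation}\label{k2}
K(\rho,\delta)+\mu\log(1-\delta)\ge K(\rho,\delta_0)+\mu\log\big(1-\max(\delta,\delta_0)\big).
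\end{equation}
For $\delta\ge\delta_0$ this holds because $\partial_\delta K=2\rho^2(1-\sigma)/(1-\rho^2\sigma^2)\ge0$. For $0<\delta\le\delta_0$ we have $\sigma\ge s$ and
\[
\partial_\delta K(\rho,\delta)\le\frac{2r^2(1-\sigma)}{1-r^2\sigma^2}\le\frac{2\mu(r,\sigma)}{1+\sigma}\le\frac{\mu(r,s)}{1-\delta}.
\]
The middle inequality is a rearrangement of $\partial_\sigma\mu(r,\sigma)\le0$. So the left side of \eqref{k2} decreases on $[0,\delta_0]$.

Third, $\partial_\rho K(\rho,\delta_0)/\varphi'(\rho)=\sum_kw_k(\rho)e_k(s)$. By (M) this increases in $\rho$, and at $\rho=r$ it equals $1-\lambda-(1-s)\partial_s\lambda$. Since $\varphi(r)-\varphi(\rho)\le t$,
\begin{equation}\label{k3}
K(\rho,\delta_0)\ge K(r,\delta_0)-t\big(1-\lambda-(1-s)\,\partial_s\lambda\big).
\end{equation}
Subtract \eqref{ELbin} from \eqref{EL} and apply \eqref{k1}, \eqref{k2} and \eqref{k3}.
\end{proof}

We now contradict \eqref{bad} for each position of $t$.

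\smallskip
\emph{Case 1: $t=0$.} Here $y=v<\ell$, so $\delta<\frac12$. Then $h(\delta)\le y$ gives $\delta\le\delta_0$, and Claim \ref{atom} gives $I\ge\gamma$.

\smallskip
\emph{Case 2: $0<t<\log(p/2)$.} Minimality in $t$ gives $\lambda+\mu=1$, and hence $\mu\le\frac12$.

Suppose $\delta>0.18$. By \eqref{cap}, Lemma \ref{minent} applies with $\max(d,1/0.82)$ in place of $d$. It gives $I\ge\frac12(\log2d-x)=a/2$. On the other hand, concavity of $F$ gives $F(a,b)\ge\lambda a$. So $\gamma\le\mu a\le a/2\le I$.

Suppose $\delta\le0.18$. By Lemma \ref{ridge} and Claim \ref{atom}, we have $\delta_0<\frac18$ and
\[
\frac{I-\gamma}\mu\ge0.7\,t-\log\frac{1-\delta_0}{1-\max(\delta,\delta_0)}.
\]
If $\delta\le\delta_0$, the right side is positive. Otherwise, use $t=y-v\ge h(\delta)-h(\delta_0)$. The right side is then at least $J(\delta)-J(\delta_0)$, where $J(\delta)=0.7h(\delta)+\log(1-\delta)$. The function $J$ is concave, $J'(\frac18)=0.7\log7-\frac87>0$, and
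\[
J(0.18)=0.1315\ldots>0.1302\ldots=J(\tfrac18).
\]
Hence $J(\delta)\ge J(\delta_0)$, and again $I\ge\gamma$.

\smallskip
\emph{Case 3: $t=\log(p/2)$.} Now $a=\Delta(X)$ and $b=\Delta(Y)$. Lemma \ref{minent} gives $I\ge a/2$, so \eqref{bad} forces $F(a,b)<a/2$. By \eqref{cap} and Lemma \ref{top}, $I=a-\Delta(Z)\ge\gamma$.
\end{proof}

\begin{remark}\label{allgroups}
If $t=0$ is kept fixed in the minimization, only Case 1 arises, and it uses no property of the group. So Theorem \ref{main} with $d=1$ holds for every finite group. In particular $f_G=f$ on $[0,\ell]^2$ for every finite group of even order.
\end{remark}

\begin{remark}
Choosing $t=x-h(0.12)$ in Theorem \ref{zp} gives $f_{\Z_p}(x,x)\ge x+0.148$ for every prime $p$ and all $0.37\le x\le\log p-0.33$. Far from both ends of this range, the bound of \cite{wang} is stronger.
\end{remark}

\section{An EPI for solvable groups}

Call $t\in\mathbb R$ \emph{admissible} for $G$ if no divisor of $|G|$ lies in $(e^t,2e^t)$.

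\begin{theorem}\label{solv}
If $G$ is finite and solvable and $t$ is admissible, then $H(XY)\ge T_t(H(X),H(Y))$ for all independent $G$-valued $X,Y$.
\end{theorem}
\begin{proof}
We use induction on $|G|$, the trivial group being clear. We may assume that $x=H(X)$ and $y=H(Y)$ lie in $(t,t+\ell)$. Choose a normal subgroup $N$ of prime index $p$, and put $P=\log p$. If $m$ divides $|N|$, then $m$ and $pm$ divide $|G|$. So both $t$ and $t-P$ are admissible for $N$.

Let $\bar X,\bar Y$ be the images of $X,Y$ in $G/N\cong\Z_p$. Put $x_1=H(\bar X)$, $x_2=H(X|\bar X)$, and define $y_1,y_2$ likewise. Then
\[
H(XY)\ge H(\bar X\bar Y)+H(XY|\bar X,\bar Y).
\]
Given the cosets, write $X=gX'$ and $Y=Y'g'$, with $g,g'$ fixed and $X',Y'$ independent in $N$. Then $XY=g(X'Y')g'$. Apply the induction hypothesis to $X'Y'$ and average, using the independence of $\bar X,\bar Y$ and the convexity of $T$ in each variable. Together with Theorem \ref{zp}, this gives
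\begin{equation}\label{chain}
H(XY)\ge T_{t_1}(x_1,y_1)+T_{t_2}(x_2,y_2)\qquad\text{for }0\le t_1\le P-\ell,\quad t_2\in\{t,t-P\}.
\end{equation}
There are three cases.

Suppose that some $c\in[t+\ell-P,t]$ lies between $x_2$ and $y_2$, say $y_2\le c\le x_2$. Take $t_1=t-c$. The right side of \eqref{chain} is at least $T_t(x_1+c,y_1+c)+x_2-c$. This is at least $T_t(x,y)$, because $T_t$ is nondecreasing and $1$-Lipschitz in each variable.

Suppose that $x_2,y_2>t$. Take $t_1=0$ and $t_2=t$. The numbers $x_1$ and $x_2-t$ are nonnegative with sum $x-t<\ell$, and likewise for $y$. By Lemma \ref{JAlemma}(ii), the right side of \eqref{chain} is at least $t+f(x-t,y-t)$.

Suppose that $x_2,y_2<t+\ell-P$. Take $t_1=P-\ell$ and $t_2=t-P$. The numbers $x_1-t_1$ and $x_2-t_2$ are at most $\ell$ with sum $x-t+\ell>\ell$, and likewise for $y$. By Lemma \ref{JAlemma}(ii), the right side of \eqref{chain} is at least $t_1+t_2+\ell+f(x-t,y-t)=T_t(x,y)$.
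\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{abelian}]
The inequality is Theorem \ref{solv} with $t=\log d$. If $L<K$ have orders $d$ and $2d$, then $K/L\cong\Z_2$. Laws supported on $K$ and constant on the cosets of $L$ attain the bound.

An abelian group has such subgroups whenever $d$ is an integer and $2d$ divides $|G|$. This proves one direction of the corollary.

For the other, we note that $f_G(x,x)=x$ if and only if $e^x$ divides $|G|$. Indeed, suppose $H(X+Y)=H(Y)$. Then $X$ is independent of $X+Y$, so $X$ is supported on a coset of the stabilizer $K$ of $p_Y$. Thus $H(X)\le\log|K|\le H(Y)$. Conversely, every divisor of $|G|$ is the order of a subgroup. Now $f(u,u)=u$ exactly when $u\in\{0,\ell\}$. So \eqref{formula} implies that $d$ and $2d$ are the only divisors of $|G|$ in $[d,2d]$, and that both are divisors.
\end{proof}

\section{Failure of the generalized MGL}

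Theorem \ref{fail} follows from the next two claims, since a nontrivial $3$-group has a quotient $\Z_3$.

\begin{claim}\label{three}
If $|G|$ is odd and $G$ has a quotient $\Z_3$, then $f_G(\,\cdot\,,\log|G|-\frac13\log2)$ is not convex.
\end{claim}
\begin{proof}
Let $b=\ell/3$, and let $M(a)$ be the maximum of $\Delta(XY)$ subject to $\Delta(X)=a$ and $\Delta(Y)=b$. We must show that $M$ is not concave.

Suppose $\Delta(Y)=b$. We first show that $\|\E\pi(Y)\|\le\frac12$ for every nontrivial irreducible unitary representation $\pi$. In dimension one this is Lemma \ref{char}, because $c_1b=\frac14$. Otherwise $\dim\pi\ge3$, since $\dim\pi$ divides $|G|$. For unit vectors $\xi,\xi'$, put $\psi(g)=\operatorname{Re}\langle\pi(g)\xi,\xi'\rangle$. Then $|\psi|\le1$. By Schur orthogonality, under the uniform law $\psi$ has mean $0$ and second moment at most $\frac13$. The Gibbs principle and $e^\psi\le1+\psi+(e-2)\psi^2$ give
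\[
\E\psi(Y)\le b+(e-2)/3<\tfrac12.
\]

So convolution with $p_Y$ has $L^2$ norm at most $\frac12$ on functions of mean zero. As $a\to0$, the density $1+U$ of $X$ tends uniformly to $1$, and $\Delta(X)=(\frac12+o(1))\|U\|_2^2$. The same expansion holds for $XY$, uniformly in $Y$. Hence $M(a)\le(\frac14+o(1))a$. As $M(0)=0$, concavity would imply $M(b)\le b/4=\ell/12$.

Now let $X$ and $Y$ be uniform on each fibre of $G\to\Z_3$, both with image law $(\frac23,\frac16,\frac16)$. Then $\Delta(X)=\Delta(Y)=b$, and $XY$ has image law $(\frac12,\frac14,\frac14)$. So $M(b)\ge\frac12\log\frac98$. This exceeds $\ell/12$, because $(9/8)^6>2$.
\end{proof}

\begin{claim}\label{mixed}
If $|G|$ has two distinct prime factors, then $f_G(\,\cdot\,,y)$ is not convex for some $y$.
\end{claim}
\begin{proof}
By Cauchy's theorem, the subgroup orders of $G$ are not totally ordered by divisibility. So there are consecutive subgroup orders $d<d'$ with $d\nmid d'$. Every proper subgroup of a subgroup of order $d'$ then has order at most $d-1$.

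Choose $\eta>0$ so small that any law on $G$ with at most $d-1$ atoms larger than $\eta$ has entropy less than $\log d$. Put $c=\eta/(16|G|^4)$, and fix $x\in(\log d,\log d')$ with
\begin{equation}\label{xchoice}
x-\log d<c\,(\log d'-\log d).
\end{equation}

Suppose that $f_G$ is convex in its first variable. Let $x<y_n<\log d'$ with $y_n\to\log d'$, and put $b_n=\log d'-y_n$. We have $f_G(\log d,y_n)=y_n$. Also $f_G(y_n,y_n)\le\log d'$, as both variables can be placed in a subgroup of order $d'$. Therefore
\begin{equation}\label{upper}
I_n:=f_G(x,y_n)-y_n\le b_n\,\frac{x-\log d}{y_n-\log d}.
\end{equation}

Let $(X_n,Y_n)$ attain $f_G(x,y_n)$. Pass to a subsequence whose laws converge to those of $(X,Y)$. Then $H(X)=x$ and $H(XY)=H(Y)=\log d'$. After a left translation of $X$ and the $X_n$, the support of $X$ lies in the left stabilizer $K$ of $p_Y$. Since $x\le\log|K|\le\log d'$, we have $|K|=d'$. The set $S=\{g:p_X(g)>\eta\}\subseteq K$ has at least $d$ elements. So for $g_1\in S$, the set $g_1^{-1}S$ generates $K$.

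Write $q=p_{Y_n}$, let $gq$ be the law of $gY_n$, and use the $\ell^2(G)$ norm. For large $n$ and every $g\in S$,
\[
I_n=\sum_{g'}p_{X_n}(g')\,D(g'q\,\|\,p_{X_nY_n})\ge\eta\,\big\|\sqrt{gq}-\sqrt{p_{X_nY_n}}\big\|^2.
\]
Every $k\in K$ is a product of at most $|G|$ elements of $g_1^{-1}S$. The triangle inequality thus gives $\|\sqrt{kq}-\sqrt q\|\le2|G|\sqrt{I_n/\eta}$.

Let $\bar q$ be the average of $kq$ over $k\in K$. Then $H(\bar q)\ge\log d'$ and $q\le|G|\bar q$. At each point, $\bar q$ lies between the least and the greatest of the $kq$. Hence
\[
b_n\le H(\bar q)-H(q)=D(q\|\bar q)\le\sum_{\bar q>0}\frac{(q-\bar q)^2}{\bar q}\le4|G|\,\big\|\sqrt q-\sqrt{\bar q}\big\|^2\le4|G|\sum_{k\in K}\big\|\sqrt{kq}-\sqrt q\big\|^2\le\frac{I_n}c.
\]
For large $n$ this contradicts \eqref{xchoice} and \eqref{upper}.
\end{proof}

\section{Extensions}

Although $f_G$ need not be convex, the lower bound $T_t$ is. So the extensions in \cite[Section 6]{JA} carry over by the same arguments. Let $G$ be finite and solvable, and let $t$ be admissible.

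\subsection{Scalar and vector MGL}

\begin{claim}
Let $Z_1,\dots,Z_k$ be i.i.d.\ on $G$ and independent of $(X^k,U)$, and let $Y_i=X_iZ_i$. Then
\[
\frac{H(Y^k|U)}k\ge T_t\Big(\frac{H(X^k|U)}k,\,H(Z_1)\Big).
\]
\end{claim}
\begin{proof}
We have $H(Y^k|U)\ge\sum_iH(Y_i|U,X^{i-1})$. By Theorem \ref{solv} and convexity, the $i$th term is at least $T_t(H(X_i|U,X^{i-1}),H(Z_1))$. Apply convexity once more and use the chain rule.
\end{proof}

\subsection{Several summands}

\begin{claim}
If $X_1,\dots,X_k$ are independent with $H(X_i)=t+\ell-\varphi(r_i)$ and $0\le r_i\le1$, then
\[
H(X_1\cdots X_k)\ge t+\ell-\varphi(r_1\cdots r_k).
\]
The bound is attained if $G$ has subgroups $L<K$ of orders $e^t$ and $2e^t$.
\end{claim}
\begin{proof}
Iterate Theorem \ref{solv}, using the monotonicity of $T_t$. For equality, take laws on $K$ that are constant on the cosets of $L$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{ridge}}\label{appA}

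We first show that $\lambda+\mu<1$ when $r\le s\le\frac34$. By Lemma \ref{JAlemma}(i), moving $(u,v)$ toward the origin along its ray does not decrease $\lambda+\mu$, and it preserves $u\ge v$. So we may assume $s=\frac34$. If $r\le0.7$, then
\[
\lambda+\mu\le s^2+\mu(0.7,0.75)<0.5625+0.420<1.
\]
If $0.7\le r\le0.75$, then
\[
\lambda+\mu\le\lambda(0.7,0.75)+\mu(0.75,0.75)<0.505+0.491<1.
\]

It remains to show that $\omega(r,s):=(1-s)\,\partial_s\lambda/(1-\lambda)\ge0.7$ when $r\le s$ and $s\ge\frac34$. The quantity $\omega$ is the mean of the decreasing sequence
\[
\frac{2k}{1+s^{-1}+\dots+s^{-(2k-1)}}
\]
under weights proportional to $w_k(r)(1-s^{2k})$. By (M), $\omega(r,s)\ge\omega(s,s)$. Put
\[
z=(1-s)\artanh s^2,\qquad m=\frac{s^2}{(1+s)(1+s^2)}.
\]
Since $\artanh s-\artanh s^2=\frac12\log\frac{(1+s)^2}{1+s^2}\le\frac\ell2$, direct computation gives
\[
\omega(s,s)=\frac{z+m}{z+\artanh s-\artanh s^2}\ge\frac{z+m}{z+\ell/2}.
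\]
So we need $0.3z+m\ge0.35\,\ell=0.2426\ldots$. For $s\ge\frac34$ we have $z\ge\frac9{16}(1-s)$ and
\[
\frac14-m=\frac{(1-s)(1+2s-s^2)}{4(1+s)(1+s^2)}\le0.183\,(1-s).
\]
Hence $0.3z+m\ge0.25-0.015(1-s)>0.246$. \qed

\section{Proof of Lemma \ref{minent}}\label{appB}

We use Pollard's theorem \cite{pollard}, which also underlies the rearrangement inequalities of \cite{MWW}, in the following form. If $S,B\subseteq\Z_p$ and $\tau$ is an integer with $0\le\tau\le\min(|S|,|B|)$ and $|S|+|B|-\tau\le p$, then
\begin{equation}\label{pollard}
\sum_{g\in\Z_p}\big(|S\cap(g+B)|-\tau\big)_+\le(|S|-\tau)(|B|-\tau).
\end{equation}

\paragraph{Step 1: reduction to $2d\in\Z$.}
The entropy $H(X+Y)$ is concave in $p_Y$. So we may assume that $p_Y$ is an extreme point of the set of laws bounded by $1/d$. It then has $\lfloor d\rfloor$ atoms equal to $1/d$ and at most one further atom. We say that such a law has \emph{type} $d$.

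Suppose $d\le\frac32$. Then $Y$ takes two values, with probabilities $1-\delta$ and $\delta$, where $\delta=1-1/d\in[0.18,\frac13]$. As $p$ is odd, we can couple $Y$ with a copy $Y'$, independently of $X$, so that $Y-Y'$ has law $(\delta,1-2\delta,\delta)$. As in \cite[Lemma 1.1]{GMT},
\[
2H(X+Y)\ge H(X+Y,X+Y')\ge H(X)+H(Y-Y').
\]
The function $H(\delta,1-2\delta,\delta)+\log(1-\delta)$ is concave. It equals $0.7045\ldots>\ell$ at $\delta=0.18$ and equals $\ell$ at $\delta=\frac13$. So $H(Y-Y')\ge\log2d$, as required.

Suppose $k<2d<k+1$ for an integer $k\ge3$. A law of type $d$ is a mixture of laws of types $k/2$ and $(k+1)/2$, with weights $\theta$ and $1-\theta$ satisfying $\frac1{2d}=\frac\theta k+\frac{1-\theta}{k+1}$. By convexity of $-\log$, we have $\theta\log k+(1-\theta)\log(k+1)\ge\log2d$.

It therefore suffices to treat type $d$ when $2d$ is an integer in $[3,p]$. We will use the hypothesis on $p_X$ only when $d\ge3$.

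\paragraph{Step 2: a quadratic form.}
Let $Z=X+Y$ and $R(g)=\exp\big(2\,\E\log p_Z(g+Y)\big)$. By Jensen's inequality,
\[
H(X)-2H(Z)=\E\log\frac{R(X)}{p_X(X)}\le\log\sum_gR(g).
\]
So it is enough to prove $\sum_gR(g)\le1/(2d)$. For $d=2$ this is the Motzkin--Straus bound \cite{MS} for a cycle.

Order $\Z_p$ by decreasing $p_Z$, and let $S_i$ consist of the first $i$ elements. Write $p_Z=\sum_{i=1}^pm_i\mathbf 1_{S_i}$, where $m_i\ge0$ and $\sum_iim_i=1$. Put $N_i(g)=d\,\PP(g+Y\in S_i)$. For each $g$, couple $Y$ with a copy $Y'$ so that $g+Y$ and $g+Y'$ are oppositely ordered. By Jensen's inequality again,
\[
R(g)\le\E\big[p_Z(g+Y)\,p_Z(g+Y')\big]=\frac1d\sum_{i,j}m_im_j\big(N_i(g)+N_j(g)-d\big)_+.
\]
Define $\Psi(i,j)=\sum_g(N_i(g)+N_j(g)-d)_+$ and $Q(i,j)=\Psi(i,j)-ij/2$. It now suffices to prove
\begin{equation}\label{goal}
\sum_{i,j}m_im_j\,Q(i,j)\le0.
\end{equation}

\paragraph{Step 3: bounds on $Q$.}
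Let $\Lambda=\Z$ if $d$ is an integer, and $\Lambda=\frac12\Z$ otherwise. For $\tau\in\Lambda$ with $0\le\tau\le\min(i,d)$ and $i+d-\tau\le p$, we have
\begin{equation}\label{pol2}
\sum_g(N_i(g)-\tau)_+\le(i-\tau)(d-\tau).
\end{equation}
For integer $d$ this is \eqref{pollard}. Otherwise $N_i(g)$ is the average of $|S_i\cap(g+B)|$ and $|S_i\cap(g+B')|$, where $|B|=d-\frac12$ and $|B'|=d+\frac12$. Apply \eqref{pollard} to $B$ at $\lfloor\tau\rfloor$ and to $B'$ at $\lceil\tau\rceil$, and average. The hypotheses of \eqref{pollard} hold because $i$ and $p$ are integers.

Now use $(N_i+N_j-d)_+\le(N_i-\tau)_++(N_j-(d-\tau))_+$ and apply \eqref{pol2} twice. This gives $\Psi(i,j)\le(i-\tau)(d-\tau)+(j-d+\tau)\tau$, which rearranges to
\begin{equation}\label{Qbound}
Q(i,j)\le-\tfrac12(2\tau-i)(2d-j-2\tau).
\end{equation}
It is valid for every $\tau\in\Lambda$ in the interval
\[
A=\big[\max(0,\,d-j,\,i+d-p),\ \min(i,\,d,\,p-j)\big].
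\]

Call $(i,j)$ \emph{exceptional} if $d$ is an integer, $i$ is odd and $i+j=2d$. We claim that $Q(i,j)\le\frac12$ for exceptional pairs and $Q(i,j)\le0$ for all others.

If $i+j\le d$, then $\Psi=0$, because $N_i\le i$. If $i+j\ge2p-d$, then $N_i+N_j\ge d$ everywhere, because $N_i\ge d-(p-i)$. In that case $\Psi=d(i+j-p)\le\frac p2(i+j-p)\le ij/2$.

In the remaining range $A$ is nonempty. The right side of \eqref{Qbound} is nonpositive on the closed interval $A'$ with endpoints $i/2$ and $d-j/2$. Using $2d\le p$, we have
\[
0\le\frac i2,\quad d-j\le d-\frac j2,\quad i+d-p\le\frac i2,\qquad\text{and}\qquad
\frac i2\le i,\quad d-\frac j2\le d,\quad d-\frac j2\le p-j.
\]
So $A$ meets $A'$. The endpoints of $A$ lie in $\Lambda$, and those of $A'$ lie in $\frac12\Z$. Hence $A\cap A'$ contains a point of $\Lambda$, unless $\Lambda=\Z$ and $A'$ is a single non-integer point. That is the exceptional case, and there $\tau=(i+1)/2\in A$ gives $Q\le\frac12$.

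\paragraph{Step 4: the exceptional pairs.}
If $d$ is not an integer, \eqref{goal} is proved. Let $d$ be an integer, so that $\Psi$ is integer valued. For odd $i\ne d$, the bound $Q(i,i)\le0$ then improves to $Q(i,i)\le-\frac12$. Since $m_im_{2d-i}\le\frac12(m_i^2+m_{2d-i}^2)$, these diagonal terms absorb every exceptional pair except $(d,d)$. This proves \eqref{goal} for even $d$.

Let $d\ge3$ be odd. Then $Y$ is uniform on a set $B$ of size $d$. For $d<j\le p$, apply \eqref{Qbound} with $i=d$ and $\tau=\min(\frac{d-1}2,\,p-j)\in A$. We get $Q(d,j)\le-\alpha\beta/2$, where $\alpha=d-2\tau$ and $\beta=j+2\tau-2d$. Either $\alpha=1$, or $\alpha>1$ and $\beta=p+\tau-2d\ge1$. In both cases $\alpha\beta\ge\alpha+\beta-1=j-d-1$. The pairs $(d,d)$, $(d,j)$ and $(j,d)$ with $j>d$ therefore contribute at most
\[
\frac{m_d^2}2-m_d\sum_{j>d}(j-d-1)m_j=m_d\Big(\frac{m_d}2-\kappa\Big),\qquad\text{where }\kappa=\PP(Z\notin S_{d+1}).
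\]

It remains to show that $m_d\le2\kappa$. Let $C=\{g:g+B\subseteq S_{d+1}\}$ and $\nu=\PP(X\notin C)$, so that $\kappa\ge\nu/d$. Since $d+1<p$, the Cauchy--Davenport theorem gives $|C|\le2$.

If $|C|\le1$, then $\nu\ge\frac12$, because $\max p_X\le\frac12$. So $m_d\le\max p_Z\le1/d\le2\kappa$.

If $C=\{g_1,g_2\}$, then $S_{d+1}=(g_1+B)\cup(g_2+B)$, and both $p_X(g_1)$ and $p_X(g_2)$ lie in $[\frac12-\nu,\frac12]$. So $p_Z\ge(\frac12-\nu)/d$ on $S_{d+1}$. At the two points covered by only one of the translates, $p_Z\le(\frac12+\nu)/d$. As $m_d$ is the difference between the two smallest values of $p_Z$ on $S_{d+1}$, we get $m_d\le2\nu/d\le2\kappa$. This proves \eqref{goal} and the lemma. \qed

\end{document}
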